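\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{THEOREM}
\newtheorem{lem}{LEMMA}
\theoremstyle{definition}
\newtheorem{definition}{DEFINITION}

\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Hi}{{\mathcal H}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\Ow}{{\mathcal O}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\Df}{D_{\mathrm f}}
\newcommand{\eat}{E_{\mathrm{at}}}
\newcommand{\ebin}{E_{\mathrm{bin}}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title[Binding energy in the Nelson model]{A short proof of the binding
energy expansion in the Nelson model without cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hainzl, Hirokawa and Spohn determined the binding energy of a
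hydrogen-like atom in the massless Nelson model through order $e^6$ in the
charge, with an error $\Ow(e^7\log(1/e))$ uniform in the ultraviolet
cutoff. We give a short, self-contained proof, which also removes the
logarithm. Deleting all bosons of momentum less than $e^{5/2}$ changes the
energies by at most $e^7$ and gives the free electron an isolated ground
state. After projecting onto this state the self-energy cancels without
being computed, and the radiative correction is a one-boson integral.
\end{abstract}

\maketitle

\section{Introduction}

Nelson \cite{N} showed that nonrelativistic particles coupled linearly to a
scalar Bose field have a Hamiltonian without ultraviolet cutoff, once a
divergent constant is subtracted. We consider the massless version of this
model for an electron of charge $e>0$ and a static nucleus of charge $Ze$,
$Z>0$, as constructed by Hirokawa, Hiroshima and Spohn \cite{HiHS}. Units
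are such that $\hbar=c=1$ and the electron has mass $1/2$.

Because the bosons are massless, there is no gap above the ground state
energy, and regular perturbation theory does not apply. Hainzl, Hirokawa and
Spohn \cite{HHS} proved that it nevertheless predicts the first radiative
correction to the binding energy correctly. Building on \cite{H,CH}, they
expand the energies of the atom and of the free electron separately through
order $e^6$. This takes sharp estimates on a number of two- and three-boson
terms, which then drop out of the difference. The purpose of this paper is
to prove their theorem without meeting these terms.

Let $\F$ be the symmetric Fock space over $L^2(\R^3)$, with vacuum $\Omega$
and creation and annihilation operators $a^*(k)$, $a(k)$. The state space is
$\Hi=L^2(\R^3)\otimes\F$. We write $p=-i\nabla_x$, $V=-Ze^2/(4\pi|x|)$, and
\begin{gather*}
\Hf=\int |k|\,a^*(k)a(k)\,dk,\qquad \Pf=\int k\,a^*(k)a(k)\,dk,\\
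P=p-\Pf,\qquad K=P^2+\Hf,\qquad \Df=\Pf^2+\Hf .
\end{gather*}
For an ultraviolet cutoff $\Lambda$ put
\begin{equation}
g(k)=\frac{\mathbf 1(|k|<\Lambda)}{(2\pi)^{3/2}\sqrt{2|k|}},\qquad
\nu(k)=|k|+k^2,\qquad \vp(k)=\frac{k\,g(k)}{\nu(k)},
\end{equation}
and $A=a(\vp)=\int\vp(k)a(k)\,dk$. A product of two vectors is always their
scalar product. The renormalized Hamiltonian of the atom, in the form used
in \cite{HHS}, is
\begin{equation}\label{H}
H_\Lambda=K+V-2e(A^*P+PA)+e^2(A^*A^*+AA+2A^*A),
\end{equation}
and that of a free electron with total momentum zero is
\begin{equation}\label{T}
T_\Lambda=\Df+2e(A^*\Pf+\Pf A)+e^2(A^*A^*+AA+2A^*A).
\end{equation}
For small $e$ and all $\Lambda\le\infty$ these are closed semibounded forms
on the form domains of $K$ and $\Df$. The energies
\[
E^Z_\Lambda=\inf\spec H_\Lambda,\qquad \Sigma_\Lambda=\inf\spec T_\Lambda
\]
converge to $E^Z_\infty$ and $\Sigma_\infty$ as $\Lambda\to\infty$. Both
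facts are known \cite{N,HiHS} and are recovered in Appendix \ref{app}.

\begin{definition}
The binding energy is $\ebin(e)=\Sigma_\infty-E^Z_\infty$.
\end{definition}

Let $\eat=-\frac14(Ze^2/4\pi)^2$ be the lowest eigenvalue of $p^2+V$.

\begin{thm}\label{main}
For every $Z>0$ there are $e_0>0$ and $C<\infty$ such that, for $0<e<e_0$,
\begin{equation}\label{maineq}
\Big|\ebin(e)-(-\eat)\Big(1+\frac{e^2}{6\pi^2}\Big)\Big|\le Ce^7 .
\end{equation}
\end{thm}

\noindent{\bf Remark.} Theorem 1 of \cite{HHS} places the same difference
between $c_-e^7\log(1/e)$ and $c_+e^7$ for small $e$. This follows from
\eqref{maineq} with $c_\pm=\pm C$. We also obtain the corresponding estimate
at finite $\Lambda$, uniformly in $\Lambda\ge1$; see \eqref{final}.
\medskip

The proof uses a single infrared cutoff,
\begin{equation}
\sigma=e^{5/2}.
\end{equation}
Deleting the modes $|k|<\sigma$ costs at most $e^2\sigma^2=e^7$ in energy.
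In return every remaining boson has energy at least $\sigma$, which is much
larger than the constant in the crude bound
$\pm(H_\Lambda-K)\le C(eK+e^3)$. The free electron then has an exact ground
state $\psi$, and we write a state of the atom as $u\otimes\psi+\eta$ with
$\eta\perp\psi$. On the first summand the self-energy cancels identically.
On the second the crude bound is sufficient. Minimizing over $\eta$ leaves a
one-particle problem for $u$.

The ingredients have precedents. Trial states built on the exact ground
state of the free electron were used by Chen, Vougalter and Vugalter
\cite{CVV}. Barbaroux, Chen, Vougalter and Vugalter \cite{BCVV} expanded the
binding energy of the Pauli--Fierz model to higher order, at fixed
ultraviolet cutoff and with the help of photon number bounds. Our trial
state has the same form as theirs. Opening a gap by an infrared cutoff is a
standard device \cite{F,BFP,BDP}. A cutoff depending on the coupling is
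combined with a Schur complement in \cite{AF}, and a momentum-dependent one
is suggested in \cite{LS} for comparing binding energy and effective mass.
Completing a square in the lower bound is also the basic step of
\cite{H,CH,HHS}. What we add is the observation that, at the scale $\sigma$,
elementary form bounds already give the required accuracy. We need no boson
number estimate, no iteration, and no existence theorem for ground states
without infrared cutoff.

Section \ref{self} constructs $\psi$, and Section \ref{ground} compares the
atom with the free electron in the presence of the infrared cutoff. Section
\ref{proof} removes the cutoffs. The form bounds are proved in Appendix
\ref{app}.

\section{Self-energy}\label{self}

We fix $1\le\Lambda<\infty$ and write $H$, $T$ for $H_\Lambda$, $T_\Lambda$.
From now on $Z=0$ is allowed as well, in which case $\eat=0$. The constants
$C$, those implied by $\Ow(\cdot)$, and the required smallness of $e$ depend
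only on $Z$.

For $\kappa\ge0$ let $\F_\kappa\subset\F$ be the Fock space over
$L^2(\{|k|\ge\kappa\})$, and let $\Hi_\kappa=L^2(\R^3)\otimes\F_\kappa$.
The forms $H$ and $T$ are normal ordered. Their restrictions to $\Hi_\kappa$
and $\F_\kappa$ are therefore given by \eqref{H} and \eqref{T} with all boson
momenta confined to $|k|\ge\kappa$. Denote the infima of the restricted forms
on unit vectors by $E^Z(\kappa)$ and $\Sigma(\kappa)$. They are nondecreasing
in $\kappa$, and equal $E^Z_\Lambda$ and $\Sigma_\Lambda$ at $\kappa=0$.

Comparing \eqref{H} with \eqref{T} gives
\begin{equation}\label{split}
H=p^2+V+T-2pJ,\qquad J=\Pf+e(A+A^*).
\end{equation}
If $Z=0$, a product $u\otimes\xi$ of unit vectors with $u$ real has energy
$\|pu\|^2+(\xi,T\xi)$. Since $\|pu\|$ can be arbitrarily small,
\begin{equation}\label{free}
E^0(\kappa)\le\Sigma(\kappa).
\end{equation}

Until the end of Section \ref{ground} we work on $\F_\sigma$ and
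$\Hi_\sigma$, and all $k$-integrals run over $|k|\ge\sigma$. The following is
all we need to know about the free electron.

\begin{thm}\label{dressed}
On $\F_\sigma$ the operator $T$ has a normalized ground state
$\psi=\alpha\Omega+\psi'$, $\psi'\perp\Omega$, which is even under the
reflection $k\mapsto-k$ of all boson momenta. It satisfies $(\psi,J\psi)=0$
and
\begin{equation}\label{apriori}
|\Sigma(\sigma)|\le Ce^4,\quad \|\Hf^{1/2}\psi\|\le Ce^2,\quad
\|\psi'\|^2\le e,\quad 1-e\le\alpha\le1 .
\end{equation}
\end{thm}

\begin{proof}
Lemma \ref{forms}(iii), with $\eps$ a small constant, gives
\begin{equation}\label{Tlow}
T\ge\tfrac12\Hf-Ce^4 .
\end{equation}
Hence $T\ge\sigma/2-Ce^4>0$ on $\Omega^\perp$, whereas
$\Sigma(\sigma)\le(\Omega,T\Omega)=0$. By the min-max principle
$\Sigma(\sigma)$ is a simple eigenvalue. Its eigenvector $\psi$ is not
orthogonal to $\Omega$, so we may take $\alpha>0$. The reflection fixes
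$\Omega$ and changes the signs of $A$ and $\Pf$. It thus commutes with $T$,
fixes $\psi$, and changes the sign of $J$, so that $(\psi,J\psi)=0$. The
first two bounds in \eqref{apriori} follow from \eqref{Tlow} and
$\Sigma(\sigma)\le0$. The other two follow from
$1-\alpha^2=\|\psi'\|^2\le(\psi,\Hf\psi)/\sigma\le Ce^{3/2}$.
\end{proof}

\section{Ground state energy}\label{ground}

In polar coordinates,
\begin{equation}\label{polar}
\int\vp_i(k)\vp_j(k)F(|k|)\,dk
=\frac{\delta_{ij}}{12\pi^2}\int_\sigma^\Lambda\frac{rF(r)}{(1+r)^2}\,dr .
\end{equation}
In particular
\begin{equation}\label{ints}
\int\frac{|\vp|^2}{|k|}\,dk\le C,\qquad
\int\frac{|\vp|^2}{k^2}\,dk\le C\log(1/e),
\end{equation}
and
\begin{equation}\label{mu}
\mu:=\frac43\int\frac{|\vp|^2}{\nu}\,dk
=\frac1{6\pi^2}\Big(\frac1{(1+\sigma)^2}-\frac1{(1+\Lambda)^2}\Big).
\end{equation}

\begin{thm}\label{atom}
For every $Z\ge0$, uniformly in $\Lambda$,
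\[
E^Z(\sigma)=\Sigma(\sigma)+\eat(1+\mu e^2)+\Ow(e^7).
\]
\end{thm}

Set
\[
h=p^2+V-\eat\ge0,\qquad L=H-\Sigma(\sigma)-\eat .
\]
For $Z>0$ let $\phi_0$ be the normalized ground state of $h$. We use the
following standard facts about the Coulomb problem:
\begin{equation}\label{hyd}
\|p\phi_0\|^2=|\eat|,\qquad \|p^2\phi_0\|\le Ce^4,\qquad
h\ge\tfrac34|\eat|\ \text{ on }\phi_0^\perp .
\end{equation}

Let $\Q\subset\Hi_\sigma$ be the form domain of $p^2+\Df$. Since $p$, $\Pf$
and $\Hf$ commute, $\Q$ is a form core for $K$, and hence for $H$. We
decompose $\Psi\in\Q$ as
\[
\Psi=u\otimes\psi+\eta,\qquad u(x)=(\psi,\Psi(x))_\F .
\]
Then $u\in H^1(\R^3)$, $\eta\in\Q$, and $\eta(x)\perp\psi$ for almost every
$x$. Both bounds in Theorem \ref{atom} come from one formula.

\begin{lem}\label{key}
With $f=A^*p\,(u\otimes\psi)$,
\begin{gather}
(\Psi,L\Psi)=(u,hu)-4e\re(f,\eta)+(\eta,K\eta)+R,\label{keyeq}\\
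|R|\le C\big(e^3\|pu\|^2+e(\eta,K\eta)+e^3\|\eta\|^2\big).\label{R}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{split}, $L=h+(T-\Sigma(\sigma))-2pJ$. Here $h$ acts on $x$ only,
$T-\Sigma(\sigma)$ annihilates $\psi$, and $(\psi,J\psi)=0$. Therefore
\[
(\Psi,L\Psi)=(u,hu)-4\re\big(pJ(u\otimes\psi),\eta\big)+(\eta,L\eta).
\]
By Lemma \ref{forms}(iii) with $\eps=e$, and since
$|\Sigma(\sigma)|+|\eat|\le Ce^4$, we have $\pm(L-K)\le C(eK+e^3)$. This
takes care of the last term. In the middle term the part $eA^*$ of $J$ gives
$-4e\re(f,\eta)$. For the other two parts we use $|\Pf|\le\Hf$, Lemma
\ref{forms}(i) and \eqref{apriori}:
\begin{align*}
\big|\big(p\Pf(u\otimes\psi),\eta\big)\big|
&\le\|pu\|\,\|\Hf^{1/2}\psi\|\,\|\Hf^{1/2}\eta\|
\le Ce^2\|pu\|\,\|K^{1/2}\eta\|,\\
e\,\big|\big(pA(u\otimes\psi),\eta\big)\big|
&\le e\,\|pu\|\,\|A\psi\|\,\|\eta\|\le Ce^3\|pu\|\,\|\eta\| .
\end{align*}
Each is bounded by the right side of \eqref{R}.
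\end{proof}

\subsection{Upper bound}

For $Z=0$ the upper bound is \eqref{free}. For $Z>0$ take $u=\phi_0$, and for
$\eta$ the one-boson state
\[
\eta(x,k)=2e\,\frac{\vp(k)\cdot(p\phi_0)(x)}{\nu(k)},\qquad |k|\ge\sigma .
\]
It is odd in $k$, so $\eta(x)\perp\psi$. On one-boson states $K$ acts as
$\nu(k)+p^2-2pk$, and the term $pk$ has zero expectation in $\eta$ by parity.
The one-boson component of $f$ is $\alpha\,\vp\cdot p\phi_0$. Thus
\eqref{polar}--\eqref{hyd} give
\begin{gather*}
4e(f,\eta)=2\alpha\mu e^2|\eat|,\qquad
\|\eta\|^2=\Ow\big(e^6\log(1/e)\big),\\
(\eta,K\eta)=\mu e^2|\eat|+\Ow\big(e^{10}\log(1/e)\big).
\end{gather*}
Hence $R=\Ow(e^7)$. Since $\alpha=1+\Ow(e)$ and $\|\Psi\|^2=1+\|\eta\|^2$,
Lemma \ref{key} yields
\[
\frac{(\Psi,L\Psi)}{\|\Psi\|^2}=-\mu e^2|\eat|+\Ow(e^7),
\]
which is the upper bound.

\subsection{Lower bound}

Let $\Psi\in\Q$ be arbitrary. We first eliminate $\eta$. Write
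$\eta=\eta_0\otimes\Omega+\eta'$, where $\eta'$ has no vacuum component.
Orthogonality to $\psi$ means $\alpha\eta_0(x)=-(\psi',\eta'(x))_\F$. By
\eqref{apriori} this implies $\|\eta_0\|\le\|\eta'\|$, so
$\|\eta\|^2\le2\|\eta'\|^2$. With $C$ as in \eqref{R}, consider
\[
M=(1-Ce)K-2Ce^3
\]
on the states with at least one boson. There $K\ge\Hf\ge\sigma$, and
$e^3/\sigma=e^{1/2}$ is small, so
\begin{equation}\label{M}
M\ge\tfrac12\Hf .
\end{equation}
The operator $K$ is nonnegative and preserves the boson number, and $f$ has
no vacuum component. Lemma \ref{key} and completion of the square therefore
give
\begin{equation}\label{schur}
\begin{split}
(\Psi,L\Psi)&\ge(u,hu)-Ce^3\|pu\|^2+(\eta',M\eta')-4e\re(f,\eta')\\
&\ge(u,hu)-Ce^3\|pu\|^2-4e^2(f,M^{-1}f).
\end{split}
\end{equation}

The vector $f$ is the sum of the one-boson state $f_1=\alpha\,\vp\cdot pu$
and of $f'=A^*p\,(u\otimes\psi')$, which has at least two bosons. They are
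not coupled by $M^{-1}$. By \eqref{M}, the adjoint of Lemma \ref{forms}(i),
and \eqref{apriori},
\[
(f',M^{-1}f')\le C\|pu\|^2\|\psi'\|^2\le Ce\|pu\|^2 .
\]
On one-boson states $M$ is, in momentum space, multiplication by a function
$M(p,k)\ge|k|/2$ with $\nu-M\le Ce\nu+2|p||k|+2Ce^3$. Also $\nu-M\le\nu$.
Consequently
\[
\frac1M-\frac1\nu=\frac1M\,\frac{\nu-M}{\nu}
\le\frac C{|k|}\Big(e+\min\{1,|p|\}+\frac{e^3}{|k|}\Big).
\]
We multiply by $4(p\cdot\vp(k))^2$ and integrate over $k$, using
\eqref{polar}--\eqref{mu}:
\[
4\int\frac{(p\cdot\vp(k))^2}{M(p,k)}\,dk
\le p^2\big(\mu+Ce+C\min\{1,|p|\}\big).
\]
Integration against $|\hat u(p)|^2$ bounds $4(f_1,M^{-1}f_1)$, since
$\alpha\le1$. With a larger $C$, \eqref{schur} becomes
\begin{equation}\label{eff}
(\Psi,L\Psi)\ge(u,hu)-e^2(u,Wu),\qquad
W=p^2\big(\mu+Ce+C\min\{1,|p|\}\big).
\end{equation}

It remains to bound this one-particle form. Note that $0\le W\le Cp^2$. If
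$Z=0$, then $h=p^2$, so the form is nonnegative and we are done.

If $Z>0$, write $u=c\phi_0+v$ with $v\perp\phi_0$. The Coulomb bound
$\frac12p^2+V\ge2\eat$ says that $p^2\le2h+2|\eat|$. Together with
\eqref{hyd} it gives $\|pv\|^2\le5(v,hv)=5(u,hu)$. Moreover
\[
(\phi_0,W\phi_0)\le(\mu+Ce)|\eat|+C\|p\phi_0\|\,\|p^2\phi_0\|
\le\mu|\eat|+Ce^5 .
\]
By the Schwarz inequality for the form $W$, and since $|c|\le\|\Psi\|$,
\begin{align*}
e^2(u,Wu)&\le e^2(1+e)|c|^2(\phi_0,W\phi_0)+e^2(1+1/e)(v,Wv)\\
&\le\big(\mu e^2|\eat|+Ce^7\big)\|\Psi\|^2+Ce\,(u,hu).
\end{align*}
For $Ce\le1$ the last term is absorbed by $(u,hu)$ in \eqref{eff}. Thus
$L\ge-\mu e^2|\eat|-Ce^7$, and Theorem \ref{atom} is proved. \qed

\section{Proof of Theorem \ref{main}}\label{proof}

To restore the soft bosons we undo the Gross transformation by which
\eqref{H} is obtained in \cite{N,HiHS}. The coupling then becomes linear in
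the field.

\begin{lem}\label{IR}
For every $Z\ge0$,
\[
0\le E^Z(\sigma)-E^Z(0)\le\frac{e^2\sigma^2}{8\pi^2}\le e^7 .
\]
\end{lem}

\begin{proof}
Only the middle inequality needs proof. Let $\kappa>0$ and work on
$\Hi_\kappa$, with all boson momenta confined to $|k|\ge\kappa$. There
$\beta=g/\nu$ is bounded and has compact support. The Weyl operator
$U=\exp\big(ea^*(\beta)-ea(\beta)\big)$ is thus unitary, preserves the form
domain of $K$, and satisfies $U^*a(k)U=a(k)+e\beta(k)$. Since $k\beta=\vp$
and $\int k\beta^2=0$, we have $U^*PU=P-e(A+A^*)$. Write
$\Phi(\theta)=a(\theta)+a^*(\theta)$, and let $I=H-K-V$ be the interaction
in \eqref{H}. Normal ordering gives
\begin{align*}
U^*P^2U&=P^2+I+e\Phi(k^2\beta)+e^2\int k^2\beta^2\,dk,\\
U^*\big(\Hf-e\Phi(g)\big)U
&=\Hf+e\Phi(|k|\beta-g)+e^2\int\big(|k|\beta^2-2g\beta\big)\,dk .
\end{align*}
Adding these and using $\nu\beta=g$, we find
\[
UHU^*=K+V-e\Phi(g)+e^2\int\frac{g^2}{\nu}\,dk .
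\]
Conjugation with $\exp(-ix\Pf)$ turns $P$ into $p$ and $a(k)$ into
$\exp(ikx)a(k)$. Since $1/|k|-1/\nu=1/(1+|k|)$, it follows that $H$ on
$\Hi_\kappa$ is unitarily equivalent to
\[
N_\kappa=p^2+V+\int_{|k|\ge\kappa}
\Big(|k|\,b^*(k)b(k)-\frac{e^2g(k)^2}{1+|k|}\Big)\,dk,
\]
where $b(k)=a(k)-e\,|k|^{-1}g(k)\exp(-ikx)$.

Now let $\kappa<\sigma$. Then $\Hi_\kappa$ is the tensor product of
$\Hi_\sigma$ and the Fock space of the modes $\kappa\le|k|<\sigma$. Dropping
$b^*(k)b(k)\ge0$ for these modes gives
\[
N_\kappa\ge N_\sigma\otimes1-e^2\int_{|k|<\sigma}g^2\,dk
=N_\sigma\otimes1-\frac{e^2\sigma^2}{8\pi^2}.
\]
Hence $E^Z(\kappa)\ge E^Z(\sigma)-e^2\sigma^2/(8\pi^2)$. Finally, the
projections of $\Hi$ onto $\Hi_\kappa$ commute with $K$ and tend strongly to
the identity as $\kappa\to0$. The form $H$ is continuous in the form norm of
$K$, so $E^Z(\kappa)\to E^Z(0)$.
\end{proof}

We apply Theorem \ref{atom} and Lemma \ref{IR} first with $Z=0$. Together
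with \eqref{free} they show that
\[
\Sigma(\sigma)-Ce^7\le E^0(0)\le\Sigma(0)\le\Sigma(\sigma),
\]
that is, $\Sigma_\Lambda=\Sigma(\sigma)+\Ow(e^7)$. With $Z>0$ they give
$E^Z_\Lambda=\Sigma(\sigma)+\eat(1+\mu e^2)+\Ow(e^7)$. We subtract and insert
\eqref{mu}. Since $e^2|\eat|\sigma=\Ow(e^7)$,
\begin{equation}\label{final}
\Sigma_\Lambda-E^Z_\Lambda
=-\eat\Big[1+\frac{e^2}{6\pi^2}\Big(1-\frac1{(1+\Lambda)^2}\Big)\Big]
+\Ow(e^7),
\end{equation}
uniformly in $\Lambda\ge1$. Theorem \ref{main} follows as $\Lambda\to\infty$.
\qed

\appendix

\section{Operator inequalities}\label{app}

Part (i) of the next lemma is standard. Part (ii) is a version of Nelson's
estimate \cite{N} for massless bosons; compare \cite{HiHS}. We write
$\|A\xi\|^2=\sum_j\|A_j\xi\|^2$.

\begin{lem}\label{forms}
The following bounds hold uniformly in $\Lambda\le\infty$ and in the infrared
cutoff $\kappa\ge0$.
\begin{enumerate}
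\item[(i)] $\|A\xi\|\le C\|\Hf^{1/2}\xi\|$.
\item[(ii)] $\|(2+\Hf)^{-1/2}AA\,\xi\|\le C\|\Hf^{1/2}\xi\|$.
\item[(iii)] For $0<e\le\eps\le1$, in the sense of forms,
\[
\pm(H-K)\le C\big(\eps K+e^4/\eps\big),\qquad
\pm(T-\Df)\le C\big(\eps\Df+e^4/\eps\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $w(k)=\min\{|k|,|k|^{1/2}\}$. Then
\[
\gamma:=\int\frac{|\vp|^2}{w}\,dk
\le\frac1{4\pi^2}\int_0^\infty\frac{\max\{1,r^{1/2}\}}{(1+r)^2}\,dr<\infty .
\]

(i) By the Schwarz inequality,
$\|A\xi\|^2\le\gamma\int w(k)\|a(k)\xi\|^2dk\le\gamma\,(\xi,\Hf\xi)$.

(ii) In the same way, the square of the left side is at most
\[
\gamma^2\iint w(k)w(l)\,\|(2+\Hf)^{-1/2}a(k)a(l)\xi\|^2\,dk\,dl
=\gamma^2(\xi,G\xi),
\]
where $G$ acts on the $n$-boson sector as multiplication by
\[
\sum_{i\ne j}\frac{w(k_i)w(k_j)}{2+\sum_{m\ne i,j}|k_m|}.
\]
Every denominator is at least $S=\sum_{m=1}^n\min\{1,|k_m|\}$. Since
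$w(k)^2=|k|\min\{1,|k|\}$, the Schwarz inequality gives
$\big(\sum_m w(k_m)\big)^2\le S\sum_m|k_m|$. Hence $G\le\Hf$.

(iii) By (i), the terms $2e(A^*P+PA)$ and $2e^2A^*A$ lie between $-CeK$ and
$CeK$. By (ii),
\begin{align*}
e^2|(\xi,AA\,\xi)|
&\le Ce^2\big(\|\xi\|+\|\Hf^{1/2}\xi\|\big)\|\Hf^{1/2}\xi\|\\
&\le C\big(\eps(\xi,\Hf\xi)+(e^4/\eps)\|\xi\|^2\big).
\end{align*}
Finally, $\eps P^2+V$ is unitarily equivalent to $\eps p^2+V\ge\eat/\eps$, so
that $0\le-V\le\eps K+Ce^4/\eps$. This proves the bound for $H$. For $T$,
replace $P$ by $-\Pf$ and omit $V$.
\end{proof}

For small $e$, part (iii) and the KLMN theorem \cite[Theorem X.17]{RS} show
that $H_\Lambda$ and $T_\Lambda$ are closed semibounded forms on the form
domains of $K$ and $\Df$. As $\Lambda\to\infty$, the kernels $\vp(k)$ and
$\vp(k)\cdot\vp(l)$ converge in the weighted $L^2$ norms used in (i) and
(ii). The same proof, applied to the differences of these kernels, gives
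$\pm(H_\infty-H_\Lambda)\le o(1)(K+1)$ and
$\pm(T_\infty-T_\Lambda)\le o(1)(\Df+1)$. In view of (iii), this implies
$E^Z_\Lambda\to E^Z_\infty$ and $\Sigma_\Lambda\to\Sigma_\infty$.

\end{document}
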